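\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\barun}{\overline{U(n)}}
\newcommand{\im}{\sqrt{-1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\kl}{Kl}

\title{Hermitian kinematic formulas from complex discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the principal kinematic formula of Bernig and Fu for the unitary group. A Steiner formula with a complex parameter produces a basis of invariant valuations in which the formula is diagonal. It suffices to check the diagonal form on pairs of complex discs, where it is Vandermonde's convolution. The same method gives every unitary kinematic formula in closed form, with all coefficients equal.
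\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}
Let $\K$ be the space of nonempty compact convex subsets of $\C^n$, and let $\omega_k$ be the volume of the unit ball of $\R^k$. Give $\barun=U(n)\ltimes\C^n$ the product of the Haar probability measure and Lebesgue measure. For an invariant valuation $\phi$ put
$$
k_U(\phi)(A,B):=\int_{\barun}\phi(A\cap\bar gB)\,d\bar g,\qquad A,B\in\K .
$$
The {\bf principal kinematic formula} evaluates this integral when $\phi$ is the Euler characteristic $\chi$.

For the full euclidean group, Hadwiger \cite{had} found such formulas by the {\bf template method}: one first shows that a formula exists, and then reads off its coefficients from test bodies. Nijenhuis \cite{nij} observed that a rescaling makes all the coefficients equal. For the unitary group, existence follows from Alesker's classification of the invariant valuations \cite{ale01,ale03}. Templates were used by Park \cite{park} for $n\le3$ and by Tasaki \cite{tas} in some further cases, but were thought impractical in general.

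Bernig and Fu solved the problem by algebraic means. Let $\tau_{k,q}$ be the Tasaki valuations and $\phi\mapsto\widehat\phi$ the Fourier transform (both are recalled in section \ref{basics}). With $(-1)!!=1$, put for $0\le 2r\le\min(k,2n-k)$
\begin{align}
\label{def pi}
\pi_{k,r}&:=(2n-4r+1)!!\sum_{i=0}^r(-1)^{r-i}\frac{(k-2i)!}{(2r-2i)!}\,\frac{(2r-2i-1)!!}{(2n-2r-2i+1)!!}\,\tau_{k,i},\\
\notag
c_r&:=\frac{(n-r)!}{8^r(2n-4r)!}\,\frac{(2n-2r+1)!!}{(2n-4r+1)!!}\binom n{2r}^{-1}.
\end{align}

\begin{Theorem}[Bernig--Fu \cite{hig}]\label{bf}
Summing over $0\le k\le 2n$ and $0\le2r\le\min(k,2n-k)$,
\begin{align}
\label{bf1}
k_U(\chi)&=\frac1{\pi^n}\sum_{k,r}\omega_k\omega_{2n-k}\,c_r\;\pi_{k,r}\otimes\pi_{2n-k,r}\\
\label{bf2}
&=\frac1{\pi^n}\sum_{k,r}\omega_k\omega_{2n-k}\,c_r\,\frac{(2n-2r-k)!}{(k-2r)!}\;\pi_{k,r}\otimes\widehat{\pi_{k,r}} .
\end{align}
\end{Theorem}

Their proof uses Alesker's classification and hard Lefschetz theorem, which rest on his irreducibility theorem \cite{ale01}. It also uses the product of valuations \cite{ale04}, its duality with $k_U$ \cite{fu06,conv}, Fu's presentation of the algebra of invariant valuations \cite{fu06}, and an action of $\mathfrak{sl}(2)$ on this algebra. The later accounts \cite{ber,fu14} and the extension to complex space forms \cite{bfs} work within the same theory. Breiding, B\"urgisser, Lerario and Mathis \cite{bblm} have recently rederived the structure of the algebra by means of zonoids.

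\subsection{Results of the present paper}
We show that the template method does work for all $n$, once the basis and the templates are well chosen. For a real subspace $E\subset\C^n$ with orthogonal projection $\pi_E$, and for $\lambda\in\C$, put
$$
\Delta_E(\lambda):=\det\nolimits_\R\big(E\to E,\ v\mapsto\pi_E(\lambda v)\big).
$$
In section \ref{basis} we construct valuations $\phi_{a,b}=\phi_{b,a}$ of degree $a+b$, for $0\le a,b\le n$. The Klain function of $\phi_{a,b}$ at $E$ is the coefficient of $\lambda^a\bar\lambda^b$ in $\Delta_E(\lambda)$.

\begin{Theorem}\label{diag}
$$
k_U(\chi)=\sum_{a,b=0}^n\frac{\omega_{a+b}\,\omega_{2n-a-b}}{\omega_{2n}\binom na\binom nb}\;\phi_{a,b}\otimes\phi_{n-a,n-b}.
$$
\end{Theorem}

The proof is complete by the end of section \ref{main}. It needs only the basic properties of the normal cycle, the first fundamental theorem of invariant theory, and Vandermonde's convolution. None of the results named after Theorem \ref{bf} is used. Theorem \ref{bf} then follows by a change of basis (sections \ref{primitive} and \ref{fourier}).

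In \cite{hig} the remaining kinematic formulas are obtained from the principal one by an algorithm. The same templates give them in closed form, as a hermitian version of Nijenhuis's theorem.

\begin{Theorem}\label{all}
Put $\psi_{a,b}:=a!\,b!\,\omega_{a+b}\,\phi_{a,b}$. Then, with all indices in $\{0,\dots,n\}$,
$$
k_U(\psi_{p,q})=\frac1{\pi^n\,n!}\sum_{\substack{a+a'=n+p\\ b+b'=n+q}}\psi_{a,b}\otimes\psi_{a',b'} .
$$
\end{Theorem}

By Alesker's dimension formula \cite{ale01} and Lemma \ref{discs} below, the $\psi_{p,q}$ span the space of all continuous $\barun$-invariant valuations. This remark plays no part in the proofs. We do not treat the positive and monotone cones, which are also determined in \cite{hig}.

\subsubsection{Sources}
The invariant forms of section \ref{forms} and Lemma \ref{generate} are due to Park \cite{park}. The use of forms with constant coefficients, their values on polytopes, and the application of Stokes' theorem in Proposition \ref{exist} come from \cite{hig}. The polynomial model of section \ref{primitive} is suggested by two devices of that paper: the expression of $\tau_{k,q}$ as a monomial in $t$ and $u$, and the formal variable $t+\sqrt{-u}$. Fu evaluates valuations on complex discs in \cite{fu06,fu14}, and moments of a beta distribution are used in \cite{bblm}. The Klain function $\frac12(1+\cos^2\vartheta)$ of $\phi_{1,1}$ occurs in a formula of Kang and Tasaki \cite{kt}. We know of no earlier appearance of the complex Steiner formula \eqref{steiner} or of Theorems \ref{diag} and \ref{all}.

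\section{Valuations and invariant forms}

\subsection{Basics}\label{basics}
Valuations are continuous and translation invariant, and vanish on the empty set. The restriction of an even valuation $\phi$ of degree $k$ to a real $k$-plane $E$ is a multiple $\kl_\phi(E)\vol_k$ of the volume. The {\bf Klain function} $\kl_\phi$ determines $\phi$ \cite{klain}; we need this only to identify our valuations with those in Theorem \ref{bf}. The {\bf Fourier transform} is characterized by $\kl_{\widehat\phi}(E^\perp)=\kl_\phi(E)$.

In a suitable orthonormal basis of $E$, the skew map $v\mapsto\pi_E(\im\,v)$ consists of blocks
$$
\begin{pmatrix}0&-\cos\vartheta_j\\ \cos\vartheta_j&0\end{pmatrix},\qquad 1\le j\le\lfloor k/2\rfloor,
$$
together with a zero if $k$ is odd. The $\vartheta_j\in[0,\frac\pi2]$ are the {\bf K\"ahler angles} of $E$. Let $\sigma_q(E)$ be the $q$th elementary symmetric function of the $\cos^2\vartheta_j$. The {\bf Tasaki valuation} $\tau_{k,q}$ is the even valuation of degree $k$ with Klain function $\sigma_q$. Throughout we write $\lambda=x+\im\,y$. The block form gives
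\begin{equation}\label{delta}
\Delta_E(\lambda)=\sum_q\sigma_q(E)\,x^{k-2q}y^{2q}.
\end{equation}

Let $D_l$ be the closed unit ball of $\C^l\subset\C^n$. The bodies $\rho D_l$, with $\rho>0$ and $0\le l\le n$, are the {\bf complex discs}.

\subsection{The normal cycle}\label{forms}
On $\C^n\times\C^n$, with coordinates $(z,\zeta)$, define real $\barun$-invariant forms by
\begin{gather*}
\alpha+\im\,\beta:=\sum\bar\zeta_j\,dz_j,\qquad \gamma:=\operatorname{Im}\sum\bar\zeta_j\,d\zeta_j,\\
\theta_0:=\tfrac12d\gamma,\qquad\theta_1:=d\beta,\qquad\theta_2:=\tfrac{\im}2\sum dz_j\wedge d\bar z_j .
\end{gather*}
For $K\in\K$, let $N_1(K)$ be the set of pairs $(z,\zeta)$ such that $z\in K$, $|\zeta|\le1$, and the linear function $\operatorname{Re}\langle\zeta,\cdot\rangle$ attains its maximum over $K$ at $z$. The map $(z,\zeta)\mapsto z+\zeta$ is a bi-Lipschitz homeomorphism of $N_1(K)$ onto $K+D_n$, and we use it to orient $N_1(K)$. The boundary $N(K)\subset\C^n\times S^{2n-1}$ of $N_1(K)$ is the {\bf normal cycle}.

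We use the following standard facts (\cite{zahle}; \cite{fu14}, sections 2 and 3). For every smooth $(2n-1)$-form $\eta$, the functional $K\mapsto\int_{N(K)}\eta$ is continuous and has the valuation property. It vanishes if $\eta$ lies in the ideal $(\alpha,d\alpha)$. By Stokes' theorem, integration over $N_1(K)$ of a $2n$-form with constant coefficients therefore defines a valuation. This valuation is zero if the form is the product of $d\alpha$ with a constant form.

\begin{Lemma}\label{generate}
Modulo $(\alpha,d\alpha)$, every $\barun$-invariant form of odd degree on $\C^n\times S^{2n-1}$ equals $\beta\wedge Q+\gamma\wedge Q'$, where $Q,Q'$ are polynomials in $\theta_0,\theta_1,\theta_2$.
\end{Lemma}

\begin{proof}
The group acts transitively, so we may work at the point $(0,e_1)$, with stabilizer $U(n-1)$. The complexified cotangent space there has a basis consisting of the fixed covectors $\alpha,\beta,\gamma$ and the $dz_j,d\zeta_j,d\bar z_j,d\bar\zeta_j$ with $j\ge2$. The latter span two copies of the standard representation and two copies of its dual.

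By the first fundamental theorem (\cite{gw}, section 5.3), an invariant multilinear function of vectors and covectors is a linear combination of products of pairings. Antisymmetrizing, we see that the invariant forms are generated by $\alpha,\beta,\gamma$ and the sums over $j\ge2$ of
$$
dz_j\wedge d\bar z_j,\quad dz_j\wedge d\bar\zeta_j,\quad d\zeta_j\wedge d\bar z_j,\quad d\zeta_j\wedge d\bar\zeta_j .
$$
Up to products of $\alpha,\beta,\gamma$, these four sums are linear combinations of $\theta_0,\theta_1,\theta_2,d\alpha$. Finally, a nonzero monomial of odd degree that does not contain $\alpha$ contains exactly one of $\beta,\gamma$.
\end{proof}

\section{A special basis}\label{basis}

\subsection{The complex Steiner formula}
Put $T_\lambda(z,\zeta):=\lambda z+\zeta$, and define invariant valuations $\phi_{a,b}$ by
\begin{equation}\label{steiner}
\int_{N_1(K)}T_\lambda^*\vol=\sum_{a,b=0}^n\omega_{2n-a-b}\,\phi_{a,b}(K)\,\lambda^a\bar\lambda^b .
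\end{equation}
For real $\lambda>0$ the left side is $\vol(\lambda K+D_n)$, and this is the usual Steiner formula. We set $\phi_{a,b}:=0$ if $a>n$ or $b>n$.

The pullback of the K\"ahler form under $T_\lambda$ is $\theta_0+x\theta_1+|\lambda|^2\theta_2+y\,d\alpha$. Hence the left side of \eqref{steiner} equals
\begin{equation}\label{theta}
\frac1{n!}\int_{N_1(K)}\big(\theta_0+x\theta_1+|\lambda|^2\theta_2\big)^n .
\end{equation}
This is a real polynomial in $\lambda+\bar\lambda$ and $\lambda\bar\lambda$. So the expansion \eqref{steiner} exists, and $\phi_{a,b}=\phi_{b,a}$ is real.

Let $\V$ be the span of the $\phi_{a,b}$, and $\V_k$ the span of those with $a+b=k$. The functions $x^i|\lambda|^{2j}$ are linearly independent. Thus \eqref{theta} shows that $\V$ contains the integral over $N_1(\cdot)$ of every monomial of degree $n$ in $\theta_0,\theta_1,\theta_2$.

\subsection{Polytopes and Tasaki valuations}
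Let $P$ be a polytope, and $F$ a $k$-face parallel to the subspace $E$. The part of $N_1(P)$ over the relative interior of $F$ is the product of that interior with a sector of the unit ball of $E^\perp$. Its volume is $\omega_{2n-k}\vol_k(F)\angle(P,F)$, where $\angle$ is the normalized exterior angle. On this part $T_\lambda$ acts by $\lambda$ on $E$ and as the identity on $E^\perp$, so its determinant is $\Delta_F(\lambda):=\Delta_E(\lambda)$. Comparing terms of degree $k$ in \eqref{steiner} gives
\begin{equation}\label{polytope}
\sum_{a+b=k}\phi_{a,b}(P)\,\lambda^a\bar\lambda^b=\sum_{\dim F=k}\Delta_F(\lambda)\vol_k(F)\,\angle(P,F).
\end{equation}

By continuity, $\phi_{a,b}$ therefore has degree $a+b$ and the Klain function stated in the introduction. It is even because $-1\in U(n)$. In particular $\phi_{0,0}=\chi$ and $\phi_{n,n}=\vol$. By \eqref{delta}, the Tasaki valuations exist and are given by
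\begin{equation}\label{tasaki}
\sum_{a,b}\phi_{a,b}\,\lambda^a\bar\lambda^b=\sum_{k,q}\tau_{k,q}\,x^{k-2q}y^{2q}.
\end{equation}
The right side of \eqref{polytope} does not depend on the ambient space. So for $K\subset\C^l$ we may compute $\phi_{a,b}(K)$ inside $\C^l$.

\subsection{Complex discs}
From now on, any term containing a vanishing binomial coefficient is understood to be zero.

\begin{Lemma}\label{discs}
For $a+b=k$,
\begin{equation}\label{value}
\phi_{a,b}(\rho D_l)=\frac{\omega_{2l}}{\omega_{2l-k}}\binom la\binom lb\rho^k .
\end{equation}
The $\phi_{a,b}$ with $b\le a\le n$ form a basis of $\V$, so that $\dim\V_k=\lfloor\frac12\min(k,2n-k)\rfloor+1$. An element of $\V$ that vanishes on all complex discs is zero.
\end{Lemma}

\begin{proof}
Work in $\C^l$, where we may assume $l\ge1$. The ball $\{(\rho\zeta,\zeta):|\zeta|\le1\}$ has the same boundary as $N_1(\rho D_l)$, and $T_\lambda$ acts on it by $\zeta\mapsto(1+\rho\lambda)\zeta$. By Stokes' theorem the left side of \eqref{steiner} is $\omega_{2l}(1+\rho\lambda)^l(1+\rho\bar\lambda)^l$. This gives \eqref{value}.

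Suppose a linear combination of the $\phi_{a,b}$, $b\le a\le n$, vanishes on all complex discs. Varying $\rho$, we may assume that $a+b$ is fixed. If some coefficient is nonzero, take the least $a$ for which this happens. By \eqref{value}, exactly one term is nonzero on $D_a$, a contradiction.
\end{proof}

\section{Explicit kinematic formulas}

\subsection{Reduction to discs}
The function $k_U(\phi)$ is symmetric in its two arguments, since $\barun$ is unimodular. Integrating out the translations and using $-1\in U(n)$, we have
\begin{equation}\label{additive}
k_U(\chi)(A,B)=\int_{U(n)}\vol(A+gB)\,dg .
\end{equation}

\begin{Proposition}\label{exist}
For every $B\in\K$, the function $k_U(\chi)(\cdot,B)$ belongs to $\V$.
\end{Proposition}

\begin{proof}
The integral \eqref{additive} is continuous and $\V$ is finite dimensional. So we may assume that $B$, and also the variable body $A$, have smooth boundaries of positive curvature. Let $h$ be the support function of $B$, and put $H(s,z,\zeta):=z+s\nabla h(\zeta)$. Then $H(s,\cdot)$ maps $N(A)$ diffeomorphically onto $\partial(A+sB)$, preserving orientation. By Stokes' theorem,
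$$
\vol(A+B)-\vol(A)=\int_{[0,1]\times N(A)}H^*\vol=\int_{N(A)}\eta,
$$
where $\eta$ is the integral of $H^*\vol$ over $s\in[0,1]$. This form is translation invariant and does not depend on $A$.

Replace $A$ by $g^{-1}A$ and average over $U(n)$. This replaces $\eta$ by an invariant form. By Lemma \ref{generate} and Stokes' theorem,
\begin{align*}
k_U(\chi)(A,B)&=\vol(A)+\int_{N(A)}(\beta\wedge Q+\gamma\wedge Q')\\
&=\vol(A)+\int_{N_1(A)}(\theta_1\wedge Q+2\theta_0\wedge Q').
\end{align*}
As functions of $A$, both terms belong to $\V$.
\end{proof}

\begin{Lemma}\label{template}
Let $G$ be a function on $\K\times\K$ that belongs to $\V$ in each variable separately. If $G$ vanishes on all pairs of complex discs, then $G=0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{discs}, $G(\cdot,B)=0$ for each complex disc $B$. By the same lemma, it follows that $G(A,\cdot)=0$ for each $A\in\K$.
\end{proof}

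\subsection{The main computation}\label{main}

\begin{proof}[Proof of Theorem \ref{diag}]
By Proposition \ref{exist} and Lemma \ref{template}, it suffices to compare the two sides on $A=\rho D_l$ and $B=\rho'D_m$. Put $d:=l+m-n$. If $d<0$ then $\vol(A+gB)=0$ for all $g$, and $\binom la\binom m{n-a}=0$ for all $a$, so both sides vanish. Assume $d\ge0$, and put
$$
\bar J:=\frac{l!\,m!}{n!\,d!},\qquad
S:=\sum_{k+k'=2n}\binom{2d}{2l-k}\frac{\omega_k\,\omega_{k'}}{\omega_{2l-k}\,\omega_{2m-k'}}\,\rho^k\rho'^{\,k'} .
$$
We show that both sides equal $\bar J\omega_{2d}S$.

\emph{The left side.} Let $E:=\C^l$ and $F:=g\C^m$, and put
$$
J(g):=|\pi_Fe_{l+1}\wedge\dots\wedge\pi_Fe_n|^2,
$$
the norm being that of the complex exterior power $\Lambda^{n-l}\C^n$. This number is a diagonal entry of the orthogonal projection onto $\Lambda^{n-l}F$, whose trace is $\binom m{n-l}$. Permutation matrices are unitary, so all $\binom n{n-l}$ diagonal entries have the same mean over $g$. Thus
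$$
\int_{U(n)}J(g)\,dg=\binom m{n-l}\Big/\binom n{n-l}=\bar J .
$$
It remains to show that $\vol(A+gB)=J(g)\,\omega_{2d}S$. If $E+F\ne\C^n$, both sides of this equation vanish. Otherwise put
$$
W:=E\cap F,\qquad E':=E\cap W^\perp,\qquad F':=F\cap W^\perp .
$$
These spaces have complex dimensions $d$, $n-m$, $n-l$. The addition map $W\times E'\times F'\to\C^n$ has the same real Jacobian as the orthogonal projection $F'\to E^\perp$. The adjoint of this projection is $\pi_F|_{E^\perp}$, so the Jacobian is $J(g)$.

In these coordinates, the slice of $A+gB$ over $(v,v')\in E'\times F'$ is empty unless $|v|\le\rho$ and $|v'|\le\rho'$. In that case it is a ball in $W$ of radius $r+r'$, where
$$
r:=\sqrt{\rho^2-|v|^2},\qquad r':=\sqrt{\rho'^{\,2}-|v'|^2}.
$$
Hence $\vol(A+gB)=J(g)\,\omega_{2d}\iint(r+r')^{2d}\,dv\,dv'$. Computing the volume of a $k$-dimensional ball by slices gives
\begin{equation}\label{slices}
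\int\omega_i\,r^i\,dv=\omega_k\rho^k,\qquad k=i+2(n-m).
\end{equation}
The same holds for $r'^{\,i'}$, with $k'=i'+2(n-l)$. Here $2d-i=2l-k$ and $2d-i'=2m-k'$, so the binomial theorem shows that the double integral is $S$.

\emph{The right side.} We have
$$
\binom la\binom m{n-a}\Big/\binom na=\bar J\binom d{l-a},\qquad
\frac{\omega_{2l}\,\omega_{2m}}{\omega_{2n}}=\frac{\omega_{2d}}{\bar J},
$$
the second because $\omega_{2l}=\pi^l/l!$. By \eqref{value}, the right side is therefore
$$
\bar J\omega_{2d}\sum_{k+k'=2n}\frac{\omega_k\,\omega_{k'}}{\omega_{2l-k}\,\omega_{2m-k'}}\,\rho^k\rho'^{\,k'}\sum_{a+b=k}\binom d{l-a}\binom d{l-b}.
$$
The inner sum is $\binom{2d}{2l-k}$ by Vandermonde's convolution.
\end{proof}

\subsection{The primitive basis}\label{primitive}
We now rewrite Theorem \ref{diag} in terms of the $\pi_{k,r}$. Define a linear map
$$
\Phi:\R[X,Y]\to\V,\qquad \Phi(X^aY^b):=a!\,b!\,\phi_{a,b}.
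$$
Then Theorem \ref{diag} reads
\begin{equation}\label{Ck}
\begin{gathered}
k_U(\chi)=\frac1{\pi^nn!}\sum_k\omega_k\omega_{2n-k}\,C_k,\\
C_k:=\sum_{\substack{a+b=k\\ a,b\le n}}\Phi(X^aY^b)\otimes\Phi(X^{n-a}Y^{n-b}).
\end{gathered}
\end{equation}
One obtains $\Phi(f)$ by applying $f(\partial_\lambda,\partial_{\bar\lambda})$ to \eqref{tasaki} at $\lambda=0$. The polynomials $t:=X+Y$ and $u:=-(X-Y)^2$ act as $\partial_x$ and $\partial_y^2$. Hence
$$
\Phi(t^{k-2q}u^q)=(k-2q)!\,(2q)!\,\tau_{k,q}.
$$
So \eqref{def pi} says that $\pi_{k,r}=\Phi(t^{k-2r}P_r)$, where
$$
P_r:=\frac{(2n-4r+1)!!}{2^r\,r!}\sum_{i=0}^r(-1)^{r-i}\binom ri\frac{t^{2r-2i}u^i}{(2i-1)!!\,(2n-2r-2i+1)!!}.
$$
The coefficient of $u^r$ in $P_r$ is $1/(2r)!$.

For $f$ homogeneous of degree $2n$, let $[f]$ be the coefficient of $X^nY^n$. It is the mean of $f$ over the circle $X=\bar Y=e^{\im\,\vartheta}$, on which $t=2\cos\vartheta$ and $u=4\sin^2\vartheta$. The beta integral gives
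\begin{equation}\label{moments}
[t^{2n-2j}u^j]=\frac{2^n}{n!}\,(2n-2j-1)!!\,(2j-1)!! .
\end{equation}

\begin{Lemma}\label{orth}
For $0\le r,s\le n/2$ we have $[t^{2n-2r-2s}P_rP_s]=\delta_{rs}/(n!\,c_r)$.
\end{Lemma}

\begin{proof}
Assume $s\le r$, and expand $P_s$ in the monomials $t^{2s-2j}u^j$, $j\le s$. By \eqref{moments},
$$
[t^{2n-2r-2j}u^jP_r]=\frac{2^{n-r}(2n-4r+1)!!}{n!\,r!}\sum_{i=0}^r(-1)^{r-i}\binom ri f_j(i),
$$
where
$$
f_j(i):=\frac{(2i+2j-1)!!}{(2i-1)!!}\cdot\frac{(2n-2i-2j-1)!!}{(2n-2r-2i+1)!!}.
$$
The sum is the $r$th difference of $f_j$ at $0$. If $j<r$, then $f_j$ is a polynomial in $i$ of degree $j+(r-j-1)<r$, and the sum vanishes. This settles the case $s<r$.

For $j=r$, put $M:=2n-2r+1$. Then
$$
f_r(i)=\frac{(2i+1)(2i+3)\cdots(2i+2r-1)}{M-2i}\equiv\frac{2^r\,n!}{(n-r)!}\cdot\frac1{M-2i}
$$
modulo polynomials of degree less than $r$. The $r$th difference of $1/(M-2i)$ at $0$ is
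$$
\frac{2^r\,r!}{M(M-2)\cdots(M-2r)}=2^r\,r!\,\frac{(2n-4r-1)!!}{(2n-2r+1)!!}.
$$
Therefore
$$
[t^{2n-4r}P_r^2]=\frac{2^{n+r}\,(2n-4r+1)!!\,(2n-4r-1)!!}{(2r)!\,(n-r)!\,(2n-2r+1)!!}.
$$
Since $(2n-4r-1)!!=(2n-4r)!/\big(2^{n-2r}(n-2r)!\big)$, this equals $1/(n!\,c_r)$.
\end{proof}

\begin{proof}[Proof of \eqref{bf1}]
The map $\Phi$ sends the symmetric polynomials onto $\V$. By Lemma \ref{discs}, a symmetric polynomial in its kernel lies in the ideal $(X^{n+1},Y^{n+1})$. So we may define a pairing of $\V_k$ with $\V_{2n-k}$ by
$$
(\Phi f,\Phi f'):=[ff'],\qquad f,f'\text{ symmetric of degrees }k,\ 2n-k.
$$
Symmetrizing $f'$ changes neither $\Phi f'$ nor $[ff']$. Hence $(\Phi f,\Phi(X^{n-a}Y^{n-b}))$ is the coefficient of $X^aY^b$ in $f$. It follows that pairing any $\phi\in\V_k$ with the second factor of $C_k$ returns $\phi$.

By Lemma \ref{orth}, $(\pi_{k,r},\pi_{2n-k,s})=\delta_{rs}/(n!\,c_r)$. So the $\pi_{2n-k,s}$ are linearly independent, and by Lemma \ref{discs} they form a basis of $\V_{2n-k}$. Write $C_k=\sum_s\xi_s\otimes\pi_{2n-k,s}$. Pairing $\pi_{k,r}$ with the second factor gives $\xi_r=n!\,c_r\pi_{k,r}$. Thus
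\begin{equation}\label{Ck pi}
C_k=n!\sum_rc_r\,\pi_{k,r}\otimes\pi_{2n-k,r},
\end{equation}
and \eqref{bf1} follows from \eqref{Ck}.
\end{proof}

\subsection{The Fourier transform}\label{fourier}
If $|\lambda|=1$, multiplication by $\lambda$ belongs to $SO(2n)$, so its complementary principal minors agree. By homogeneity,
$$
\Delta_{E^\perp}(\lambda)=|\lambda|^{2n-2k}\Delta_E(\lambda),\qquad\dim E=k .
$$
Comparing coefficients, first in $\lambda,\bar\lambda$ and then in $x,y$, we obtain
\begin{equation}\label{hat}
\widehat{\phi_{a,b}}=\phi_{n-a,n-b},\qquad
\tau_{2n-k,j}=\sum_{i\le j}\binom{n-k}{j-i}\widehat{\tau_{k,i}}\quad(2j\le k\le n).
\end{equation}

\begin{proof}[Proof of \eqref{bf2}]
We must show that
$$
\pi_{2n-k,r}=\frac{(2n-2r-k)!}{(k-2r)!}\,\widehat{\pi_{k,r}}.
$$
The transform is an involution, so we may assume $k\le n$. By \eqref{def pi}, $\pi_{k,r}$ is $(k-2r)!\,\tau_{k,r}$ plus a combination of the $\tau_{k,i}$ with $i<r$. With \eqref{hat}, this shows that
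$$
\pi_{2n-k,r}=\sum_{s\le r}m_{rs}\,\widehat{\pi_{k,s}},\qquad m_{rr}=\frac{(2n-2r-k)!}{(k-2r)!}.
$$
Apply the Fourier transform to the second factor of $C_k$. By \eqref{Ck} and \eqref{hat} the result is a symmetric tensor. By \eqref{Ck pi} it equals $n!\sum c_rm_{rs}\,\pi_{k,r}\otimes\pi_{k,s}$. So the matrix $(c_rm_{rs})$ is both symmetric and triangular, and hence is diagonal.
\end{proof}

This completes the proof of Theorem \ref{bf}.

For $k\le n$, the {\bf Tasaki matrix} $T^n_k$ is the matrix of coefficients of the $\tau_{k,i}\otimes\widehat{\tau_{k,j}}$ in $k_U(\chi)$. Its positivity and its extra symmetry, both discovered in \cite{hig}, can be read off from the following formula.

\begin{Corollary}
Define integers $\kappa_{b,q}$ by $\sum_b\kappa_{b,q}s^b=(-1)^q(1+s)^{k-2q}(1-s)^{2q}$. Then
$$
(T^n_k)_{ij}=\frac{\omega_k\omega_{2n-k}}{4^k\,\omega_{2n}}\sum_{b=0}^k\frac{\kappa_{b,i}\,\kappa_{b,j}}{\binom nb\binom n{k-b}} .
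$$
In particular $T^n_k$ is positive definite, and $(T^n_{2l})_{ij}=(T^n_{2l})_{l-i,l-j}$.
\end{Corollary}

\begin{proof}
By \eqref{tasaki}, $\phi_{k-b,b}=2^{-k}\sum_q\kappa_{b,q}\tau_{k,q}$. Insert this in Theorem \ref{diag} and use \eqref{hat}. The columns of $(\kappa_{b,q})$ are linearly independent, which gives positivity. For $k=2l$, the substitution $s\mapsto-s$ gives $\kappa_{b,l-q}=(-1)^{l+b}\kappa_{b,q}$.
\end{proof}

\subsection{Other kinematic formulas}
Here we use one more classical result, the euclidean kinematic formula (\cite{sch}, section 4.4; \cite{nij}). Let $\mu_i$ be the intrinsic volumes, and put $\nu_i:=i!\,\omega_i\,\mu_i$. Then in $\R^N$
\begin{equation}\label{classical}
\int_{\overline{SO(N)}}\nu_j(A\cap\bar gB)\,d\bar g=\frac1{N!\,\omega_N}\sum_{i+i'=N+j}\nu_i(A)\,\nu_{i'}(B).
\end{equation}
On the ball of radius $r$ in $\R^N$, the value of $\nu_i$ is $N!\,\omega_N\,\omega_i\,r^i/\big((N-i)!\,\omega_{N-i}\big)$.

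\begin{proof}[Proof of Theorem \ref{all}]
We first check that Lemma \ref{template} applies. Theorem \ref{diag} expresses $k_U(\chi)$ as a combination, with positive coefficients, of the $\phi_{a,b}\otimes\phi_{n-b,n-a}$ with $b\le a$. The second factors are linearly independent. Hence $\V$ is spanned by the valuations $\psi=k_U(\chi)(\cdot,C)$, $C\in\K$. For such $\psi$, Fubini's theorem and the invariance of the measure give, as in \cite{fu06},
$$
k_U(\psi)(A,B)=\int_{\barun}k_U(\chi)(A,B\cap\bar hC)\,d\bar h .
$$
This belongs to $\V$ as a function of $A$, and by symmetry also as a function of $B$.

We may therefore take $A=\rho D_l$ and $B=\rho'D_m$, with the notation of section \ref{main}. By \eqref{value}, if $a+b=k$ and $a,b\le l$ then
\begin{equation}\label{psi value}
\psi_{a,b}(\rho D_l)=\frac{\pi^l\,l!\,\omega_k\,\rho^k}{(l-a)!\,(l-b)!\,\omega_{2l-k}},
\end{equation}
and the value is zero if $a>l$ or $b>l$. If $d<\max(p,q)$, the right side of the theorem therefore vanishes. So does the left side, because for almost every $\bar g$ the set $A\cap\bar gB$ is empty or lies in a complex affine $d$-plane. Assume $d\ge\max(p,q)$, and put $j:=p+q$.

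Only those $g$ with $E+F=\C^n$ contribute. Write the translation part of $\bar g$ as $w+v-v'$, with $w\in W$, $v\in E'$, $v'\in F'$. This substitution has Jacobian $J(g)$. If $D$ is the unit ball of $W$, then $A\cap\bar gB$ is a translate of $rD\cap(r'D+w)$; it is empty if $|v|>\rho$ or $|v'|>\rho'$.

The integral of $\psi_{p,q}(rD\cap(r'D+w))$ over $w\in W$ does not change if we replace $\psi_{p,q}$ by its average over the real orthogonal group of $W$. By \eqref{polytope} this average is a multiple of $\nu_j$, and the multiple is found by evaluating on $D$. So \eqref{classical} and \eqref{psi value} show that the integral is
$$
\frac{\pi^d\,d!}{(d-p)!\,(d-q)!}\sum_{i+i'=2d+j}\binom{2d-j}{2d-i}\frac{\omega_i\,\omega_{i'}}{\omega_{2d-i}\,\omega_{2d-i'}}\,r^ir'^{\,i'} .
$$
Integrating over $v,v'$ by \eqref{slices}, and then over $g$, we find that $k_U(\psi_{p,q})(A,B)$ equals
$$
\frac{\pi^d\,l!\,m!}{n!\,(d-p)!\,(d-q)!}\sum_{k+k'=2n+j}\binom{2d-j}{2l-k}\frac{\omega_k\,\omega_{k'}}{\omega_{2l-k}\,\omega_{2m-k'}}\,\rho^k\rho'^{\,k'} .
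$$
On the right side of the theorem we have $(l-a)+(m-a')=d-p$ and $(l-b)+(m-b')=d-q$. By \eqref{psi value}, that side is the same expression with $\binom{2d-j}{2l-k}$ replaced by
$$
\sum_{a+b=k}\binom{d-p}{l-a}\binom{d-q}{l-b}.
$$
The two agree by Vandermonde's convolution.
\end{proof}

\end{document}
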